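\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\G{\Gamma}
\newcommand\La{\Lambda}
\newcommand\ka{\kappa}
\newcommand\be{\beta}
\newcommand\ep{\varepsilon}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\pr[2]{\langle #1,#2\rangle}

\begin{document}
\title{The isogeny class of Kowalewski's curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lepr\'evost and Markushevich showed that, for zero area constant, Kowalewski's curve and the curve of Bobenko, Reyman and Semenov-Tian-Shansky have Jacobians which are isogenous over $\QQ(H,I_2)(i)$ and generically non-isomorphic. We prove that the two curves are isomorphic if and only if $H(I_2-2H^2-2)=0$, while their unpolarized Jacobians are isomorphic for a dense set of real $(H,I_2)$. For every value of the area constant, we compute the monodromy group of Kowalewski's curve and the whole isogeny class of its Jacobian over $\CC(H,I_2)$. For zero area constant the class consists of 24 abelian surfaces, and the two known Jacobians are the only Jacobians among them. Otherwise it consists of five surfaces and contains a single Jacobian.
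\end{abstract}

\maketitle

\section*{Introduction}

The constants of motion of the Kowalewski top are the energy $H$, Kowalewski's integral $I_2$, and the square $\ka$ of the area integral. Two abelian surfaces are attached to them. One is the Jacobian $J_1$ of Kowalewski's genus 2 curve $C_1$ \cite{Kow}. The other, $J_2$, comes from the spectral curve $C_2$ of Bobenko, Reyman and Semenov-Tian-Shansky \cite{BRS}. It is a Prym variety if $\ka\ne0$, and the Jacobian of $C_2$ if $\ka=0$. In the latter case Lepr\'evost and Markushevich \cite{LM} found a Richelot isogeny $\psi:J_2\to J_1$ over $\QQ(H,I_2)(i)$ and proved, by comparing Igusa invariants, that the two Jacobians are generically non-isomorphic. They also continued $\psi$ into a tower of isogenies.

Other isogenies are known. Horozov and van Moerbeke \cite{HvM} and Adler and van Moerbeke \cite{AvM} relate the invariant tori to six Jacobians, and Markushevich \cite{Mar} treats the spectral curve of Kuznetsov and Tsiganov. The work closest to ours after \cite{LM} is that of Fedorov, Garc\'\i a-Naranjo and Naranjo \cite{FGN}, who obtain $C_1$ from $C_2$ for every $\ka$. Several questions seem to have remained open. For which constants do the two curves coincide? Do the Jacobians differ when the polarizations are forgotten, which Igusa invariants cannot decide? Is $i$ needed? Are there further curves of the same kind?

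We answer these questions. For $\ka=0$, the smooth curves $C_1$ and $C_2$ are isomorphic exactly when $H=0$ or $I_2=2H^2+2$; there are no isolated exceptions (Theorem \ref{iso}). The unpolarized Jacobians are non-isomorphic when $H$ and $I_2$ are algebraically independent, but isomorphic on a dense subset of the real plane (Theorem \ref{dense}). For every $\ka$, the generic surfaces $J_1$ and $J_2$ are non-isomorphic, and they are isogenous precisely over the fields containing $i$ (Theorem \ref{hom}). Finally, we list all abelian surfaces over $\CC(H,I_2)$ isogenous to $J_1$ (Theorem \ref{class}). It follows that $C_1$ and $C_2$ are the only genus 2 curves in this isogeny class with moduli rational in $H$ and $I_2$ when $\ka=0$, and that $C_1$ is the only one when $\ka\neq0$.

Section 1 fixes the equations of the curves and recalls the correspondences between them.

Section 2 decides when the curves are isomorphic, by an elementary study of six points on a line.

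Section 3 computes the monodromy group of $C_1$ over the $(H,I_2)$-plane. It has index 60 in $\Sp_4(\ZZ)$ for each $\ka\ne0$, and index 1440 for $\ka=0$. The computation rests on A'Campo's theorem \cite{AC}. Monodromy was studied earlier by Fran\c coise \cite{Fr} in connection with the action variables of the top.

Section 4 classifies the invariant lattices. This gives the isogeny class, and also the degree of the field of moduli of each curve in a Richelot tower.

Section 5 treats the unpolarized Jacobians. That different curves can have isomorphic Jacobians goes back to Humbert; see Howe \cite{Ho} for examples built from Richelot isogenies. Our density proof adapts Green's argument for Noether--Lefschetz loci \cite[\S5.3.4]{Vo}.

\section{The curves of the top}

We use the normalizations of \cite{LM}, in which the gravity vector has length 1, and put $k=I_2/4$. With $X=\xi-H$, where $\xi$ is Kowalewski's variable, her curve is
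\begin{equation}\label{C1}
C_1:\quad \eta^2=2(X^2-k)P(X),\qquad P(X)=(X+H)(X^2+1-k)-\ka .
\end{equation}
For fixed $\ka\in\CC$, let $U_\ka$ be the set of $(H,k)\in\CC^2$ for which the right-hand side has five distinct roots.

In the spectral curve of \cite{BRS}, as written in \cite[\S2]{FGN}, put $\mu=\sqrt2\,m$ and $z=1/(2s)$. We obtain
\begin{equation}\label{spec}
m^4-(2s-2H+s^{-1})m^2+s^2+2(\ka-H)s+k=0 .
\end{equation}
Let $C_2$ be the smooth projective model of (\ref{spec}), and $\iota$ its involution $m\mapsto-m$. Let $J_2$ be the identity component of $\ker(1+\iota)$ in the Jacobian of $C_2$. With $x=m^2-s$, the equation becomes
$$s(x^2+2Hx+k-1)+2\ka s^2=x,$$
which is a quartic in $x$ and $m$.

If $\ka=0$, the substitution $u=m(x^2+2Hx+k-1)$ gives the model used in \cite{LM}:
\begin{equation}\label{C2}
C_2:\quad u^2=x(x^2+2Hx+k)(x^2+2Hx+k-1).
\end{equation}
Here $J_2$ is the whole Jacobian. Both curves have genus 2 exactly on
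$$U_0=\{k(k-1)(H^2-k)(H^2-k+1)\ne0\}.$$
The isogeny $\psi:J_2\to J_1$ of \cite[\S2]{LM} has degree 4. It is a Richelot isogeny defined over $\QQ(H,k)$, followed by the multiplication of the ordinate by $i$. On differentials,
\begin{equation}\label{diff}
\psi^*\frac{d\xi}{\eta}=-i\,\frac{dx}{u},\qquad
\psi^*\frac{\xi\,d\xi}{\eta}=-i\,\frac{(x+H)\,dx}{u}.
\end{equation}

Now let $\ka\ne0$, with $H,k$ generic. Then $C_2$ has genus 3, so it is a smooth plane quartic and is not hyperelliptic. The curve $C_2/\iota$ is elliptic, and $J_2$ is a surface with a polarization of type $(1,2)$; see \cite{BRS,FGN}. The relation between $C_2$ and $C_1$ is due to \cite{FGN}. We write it as a correspondence in order to see its field of definition. For $(X,\eta)\in C_1$, put
$$s=\frac{k-X^2}{2(X+H-\ka)},\qquad \nu=\frac{i\eta}{X^2-k}.$$
Then $(s+X)^2=s^2+2(\ka-H)s+k$ and $\nu^2=s^{-1}-2(X+H)$. So the left-hand side of (\ref{spec}) equals
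$$(m^2-\nu m-s-X)(m^2+\nu m-s-X).$$
The first factor defines a divisor $D$ of degree 2 on $C_2$, and $D+\iota D$ is a fibre of $s$. Hence $(X,\eta)\mapsto D$ induces a homomorphism $\chi:J_1\to J_2$. It is non-zero, because $D$ varies and $C_2$ has no pencil of degree 2. Replacing $i$ by $-i$ replaces $D$ by $\iota D$. We record what will be needed about $\psi$ and $\chi$.

\begin{prop}\label{sign}
Let $\ka\in\CC$, let $H,k$ be independent variables, and let $F$ be a field containing $\QQ(\ka,H,k)$. The non-zero homomorphism $\psi$ (if $\ka=0$) or $\chi$ (if $\ka\ne0$) is defined over $F(i)$. If $i\notin F$, the conjugation of $F(i)/F$ changes its sign.
\end{prop}

\section{Isomorphisms between the two curves}

In this section $\ka=0$ and $(H,k)\in U_0$. We must decide when the branch sets of (\ref{C1}) and (\ref{C2}) are projectively equivalent.

A \emph{marking} of a set of six points of $\mathbb P^1$ is a decomposition into a point $p$, a point $q$, and two pairs $A=\{a_1,a_2\}$, $B=\{b_1,b_2\}$, such that
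\begin{equation}\label{mark}
a_1+a_2=b_1+b_2
\end{equation}
in an affine coordinate with its pole at $p$. In such a coordinate, put
$$\rho=\Big(\frac{a_1-a_2}{b_1-b_2}\Big)^2,\qquad
\sigma=\frac{(q-a_1)(q-a_2)}{(q-b_1)(q-b_2)} .$$
These non-zero numbers do not depend on the coordinate. Exchanging $A$ and $B$ inverts both. Every marking can be brought to the form $p=\infty$, $q=c$, $A=\{\pm1\}$, $B=\{\pm\be\}$, with $\be\ne0,\pm1$. Then
$$\rho=\be^{-2},\qquad \sigma=\frac{c^2-1}{c^2-\be^2}.$$
So $(\rho,\sigma)$ determines the marked set up to projective equivalence.

The branch set of $C_1$ has the marking $\infty$, $-H$, $\{\pm\sqrt k\}$, $\{\pm\sqrt{k-1}\}$, with invariants
\begin{equation}\label{inv}
\rho=\frac{k}{k-1},\qquad \sigma=\frac{H^2-k}{H^2-k+1}.
\end{equation}
The branch set of $C_2$ is marked by $\infty$, $0$ and the roots of the two quadratic factors in (\ref{C2}). Its invariants are $(\sigma,\rho)$. The difficulty is that an isomorphism need not respect these markings.

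\begin{lem}\label{six}
Suppose that a set of six points has two markings with invariants $(\rho,\sigma)$ and $(\rho',\sigma')=(\sigma^\ep,\rho^\ep)$, where $\ep=\pm1$. Then $\sigma=\rho$ or $\sigma=\rho^{-1}$.
\end{lem}

\begin{proof}
Denote the markings by $(p,q,A,B)$ and $(p',q',A',B')$, and put the first in the above form. We may exchange the two markings, exchange the pairs of either marking, and change the sign of $\be$. The conclusion holds whenever $\rho'=\rho^{\pm1}$, and whenever $c=0$.

Suppose first that $\{p',q'\}=\{p,q\}$ and that the pairs are the same. If $p'=\infty$, then $\rho'=\rho^{\pm1}$. If $p'=c$, then (\ref{mark}) reads $2c/(1-c^2)=2c/(\be^2-c^2)$, so $c=0$.

Suppose next that $\{p',q'\}=\{p,q\}$ and that the pairs differ, say $A'=\{1,\be\}$ and $B'=\{-1,-\be\}$. Since $\be\ne-1$, condition (\ref{mark}) forces $p'=c$ and $c^2=\be$. Then $\sigma=-1/\be$, so $\rho=\sigma^2$. By symmetry $\rho'=\sigma'^2$, that is, $\sigma=\rho^2$. Hence $\rho\sigma=1$.

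Now let $\{p',q'\}\ne\{p,q\}$. If $p'=p$, we may take $q'=1$. The pairs $\{c,-1\}$, $\{\pm\be\}$ would give $c=1$, so we are in case (a) below. If $p'\ne p$, then $p'\in A\cup B$ or $p\in A'\cup B'$, and we may take $p'=1$. The point $q'$ is then one of $c,\infty,-1,\be$. Up to the sign of $\be$, the other four points can be paired in $2,2,2,3$ ways respectively. We compute with the coordinate $1/(X-1)$. Four of the nine possibilities are
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
q'&A'&B'&\text{condition (\ref{mark})}&\pm\sqrt{\rho'}\\ \hline
c&\{\infty,-1\}&\{\pm\be\}&\be^2=-3&(\be^2-1)/(4\be)\\
c&\{\infty,\be\}&\{-1,-\be\}&\be^2+4\be=1&2(\be+1)/(\be-1)^2\\
-1&\{\infty,c\}&\{\pm\be\}&2c=\be^2+1&1/\be\\
\be&\{\infty,-\be\}&\{c,-1\}&c=(3\be+1)/(\be-1)&1/\be
\end{array}$$
and in each of them $\rho'=\be^{-2}=\rho$. A fifth is $q'=\be$, $A'=\{\infty,c\}$, $B'=\{-1,-\be\}$. It becomes case (d) below when the markings are exchanged. The remaining cases, with $c$ computed from (\ref{mark}), are as follows. Here $n=\be^2+4\be-1$ and $r=\be^2+6\be+1$.
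$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&p'&q'&A'&B'&c\\ \hline
\text{(a)}&\infty&1&\{c,\be\}&\{-1,-\be\}&-1-2\be\\
\text{(b)}&1&\infty&\{c,-1\}&\{\pm\be\}&(3\be^2+1)/(\be^2+3)\\
\text{(c)}&1&\infty&\{c,\be\}&\{-1,-\be\}&(1+4\be-\be^2)/n\\
\text{(d)}&1&-1&\{\infty,\be\}&\{c,-\be\}&(\be^2+2\be-1)/(2\be)\\
\text{(e)}&1&\be&\{\infty,-1\}&\{c,-\be\}&(3+\be)/(1-\be)
\end{array}$$
Their invariants are
$$\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
&\sigma&\rho'&\sigma'\\ \hline
\text{(a)}&\dfrac{4\be}{3\be+1}&\dfrac{(3\be+1)^2}{(\be-1)^2}&1-\be\\
\text{(b)}&-\dfrac{8(\be^2+1)}{(\be^2-1)^2}&\dfrac{(\be^2+1)^2}{4\be^2}&\dfrac{\be^2+3}{4}\\
\text{(c)}&\dfrac{16\be}{(\be+1)^2r}&\dfrac{r^2}{(\be-1)^4}&-\dfrac{n}{(\be-1)^2}\\
\text{(d)}&-\dfrac{n}{(\be-1)(3\be-1)}&\dfrac{(\be+1)^2}{(3\be-1)^2}&\dfrac{(\be+1)^3}{(\be-1)n}\\
\text{(e)}&\dfrac{8}{(\be^2+3)(3-\be)}&\dfrac{(\be+1)^2}{(3-\be)^2}&\dfrac{(\be+1)^3}{2\be(\be^2+3)}
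\end{array}$$
In each case we solve the two equations $\sigma'=\be^{-2\ep}$ and $\rho'=\sigma^\ep$, discarding the factors $\be$ and $\be\pm1$.

(a) For $\ep=1$ the equations are $\be^3-\be^2+1=0$ and $23\be^3+35\be^2+5\be+1=0$. For $\ep=-1$ they are $\be^2+\be-1=0$ and $11\be^2+6\be-1=0$. In both systems the first polynomial is irreducible over $\QQ$ and does not divide the second. There is no solution.

(b) For $\ep=-1$ the first equation gives $\be^2=1$, which is excluded. For $\ep=1$ it gives $\be^2=-4$. Then $\rho'=-9/16$ and $\sigma=24/25$, so there is no solution.

(c) The first equation is $\be^3+3\be^2-3\be+1=0$ for $\ep=1$, and $\be^3-3\be^2+5\be-1=0$ for $\ep=-1$. These cubics are irreducible over $\QQ$, so it suffices to test the second equation at one root of each. The first cubic has a root in $(-4,-3)$. There $-8<r<-7$, so $\rho'<1/4$ and $\sigma>2/3$. The second has a root in $(1/5,1/4)$, where $\rho'\sigma>16\be>1$. There is no solution.

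(d) For either $\ep$, the first equation is monic over $\ZZ$ with constant term $-1$. So $\be$ is an algebraic unit. The second equation is $\be^2+3\be-2=0$ for $\ep=1$, and $7\be^3-12\be^2+11\be-2=0$ for $\ep=-1$. These polynomials are irreducible and their roots are not units. There is no solution.

(e) For $\ep=1$ the equations are $(\be+3)(\be^2+\be+2)=0$ and $(\be+3)(\be^2+7)=0$. For $\ep=-1$, equating $\sigma'\rho$ with $\rho'\sigma$ gives $16\be^3=(\be+1)(3-\be)^3$, that is, $(\be-1)(\be+3)^3=0$. In both cases $\be=-3$, and so $c=0$.
\end{proof}

If $C_1\cong C_2$, the lemma applies to their common branch set and gives $\sigma=\rho^{\pm1}$. Conversely, if $\sigma=\rho^{\pm1}$, the two marked sets have the same invariants, possibly after an exchange of pairs. By (\ref{inv}), $\sigma=\rho$ means $H=0$, and $\sigma=\rho^{-1}$ means $2k=H^2+1$. Together with Torelli's theorem, this proves the following.

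\begin{theo}\label{iso}
Let $\ka=0$, and let $H,I_2$ be any complex numbers for which the curves have genus 2. Then $C_1\cong C_2$ over $\CC$, or equivalently $J_1\cong J_2$ as principally polarized surfaces, if and only if
$$H\,(I_2-2H^2-2)=0 .$$
\end{theo}

The parabola in this theorem is the fixed locus of a symmetry.

\begin{cor}
For $\ka=0$, the curve $C_2$ with constants $(H,I_2)$ is isomorphic to Kowalewski's curve with constants $(H,\,4H^2+4-I_2)$. On the parabola $I_2=2H^2+2$, the Jacobians have multiplication by $\ZZ[\sqrt2]$.
\end{cor}

\begin{proof}
The isomorphism is $\theta:(x,u)\mapsto(\xi,\eta)=(-x,\sqrt{-2}\,u)$. On the parabola, (\ref{diff}) shows that $\theta_*^{-1}\psi$ acts on differentials with eigenvalues $\sqrt2$ and $-\sqrt2$. So its square is 2.
\end{proof}

Self-dual Richelot curves are the source of multiplication by $\sqrt2$ in Bending's work \cite{Be}.

\section{Monodromy}

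Let $\La=H_1(C_1,\ZZ)$ at a base point of $U_\ka$, with its intersection form $\pr{\,}{\,}$. Let $\G_\ka\subset\Sp(\La)$ be the image of $\pi_1(U_\ka)$. Write $\G(n)$ for the principal congruence subgroup of level $n$, and put
$$t_v(x)=\pr vx v,\qquad T_v=1+t_v .$$

The braid group of the five finite branch points acts on $\La$. An arc joining two of these points lifts to a cycle $v$, defined up to sign, and the half twist along the arc acts as $T_v^{\pm1}$. The space $\La/2\La$ consists of the even subsets of the five points, and braids act on it through $S_5\subset S_6=\Sp_4(\mathbb F_2)$. By A'Campo's theorem \cite{AC}, the pure braid group maps onto $\G(2)$.

\begin{prop}\label{mon1}
For every $\ka\ne0$, the group $\G_\ka$ is the preimage in $\Sp(\La)$ of the group $S_2\times S_3$ which permutes the roots of $X^2-k$ and of $P$. Its index is $60$.
\end{prop}

\begin{proof}
Introduce a fourth parameter $\gamma$, put $a=\gamma-k$, and replace $P$ by $(X+H)(X^2+a)-\ka$. As $(H,k,\gamma,\ka)$ runs over $\CC^4$, we obtain every pair consisting of a quadratic $X^2-k$ and a monic cubic exactly once. Let $Y\subset\CC^4$ be the set where their product has simple roots. Then $\pi_1(Y)$ is the group of braids whose permutation lies in $S_2\times S_3$. By A'Campo's theorem, it suffices to show that $\pi_1(U_\ka)\to\pi_1(Y)$ is surjective.

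The complement of $Y$ is given by $kR\delta=0$, where
$$R=(\gamma H-\ka)^2-\gamma^2k,\qquad
\delta=-4a(a+H^2)^2+4\ka H(H^2+9a)-27\ka^2 .$$
These are the resultant and the discriminant of the cubic, and both are irreducible.

Fix $\gamma$ and $\ka$ with $\gamma\ka\neq0$. Then $kR\delta$ has degree 8 in $(H,k)$, and we claim that it is square-free. As a polynomial in $k$, $\delta$ has constant leading coefficient, and it has simple roots at $H=0$. So $\delta$ is square-free. Its restrictions to the line $k=0$ and to the parabola $R=0$ have leading terms $-4\gamma H^4$ and $16\ka^2\gamma^{-2}H^4$. So it is prime to $kR$, and the claim follows.

For $y\in Y'=Y\cap\{\gamma\ka\ne0\}$, let $G_y\subset\pi_1(Y,y)$ be the image of the fundamental group of the slice of $Y$ through $y$ on which $\gamma,\ka$ are constant. In the plane of this slice, choose a line $\ell$ through $y$ meeting $kR\delta=0$ in 8 distinct points. By Zariski's theorem \cite[Ch.~4]{Di}, the loops in $\ell\cap Y$ generate the fundamental group of the slice. The parallel lines through nearby points of $Y'$ have the same property, and their intersections with $Y$ form a trivial family. Hence transport along paths in $Y'$ carries the groups $G_y$ into one another. Since $\pi_1(Y')\to\pi_1(Y)$ is onto, $G_y$ is normal.

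The line $\ell$ meets each of the three components of $\CC^4\setminus Y$ transversally, so $G_y$ contains a meridian of each. These meridians normally generate $\pi_1(Y)$. Thus $G_y=\pi_1(Y)$, and we take $\gamma=1$.
\end{proof}

Now let $\ka=0$. Take as base point $k=1/2$ and $H$ large. The roots $\pm\sqrt k$, $\pm\sqrt{k-1}$ are the vertices of a square. Join $-H$ to them by four arcs which lie outside the square and meet only at $-H$. Number the arcs in the order in which they leave $-H$, with the unbounded region between the last and the first. For a suitable direction of numbering and suitable orientations, their lifts $w_1,\dots,w_4$ satisfy $\pr{w_i}{w_j}=1$ for $i<j$. They form a basis of $\La$.

For $j=1,2,3$, the side joining the vertices $j$ and $j+1$ lifts to $\pm w_j\pm w_{j+1}$. It misses the other two arcs, so its lift is $\pm(w_j-w_{j+1})$. In the same way, the diagonal joining $j$ and $j+2$ lifts to a sum or difference of the lifts of two sides, and it misses the arc $j+1$. So the diagonals lift to
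$$v_1=w_1-2w_2+w_3,\qquad v_2=w_2-2w_3+w_4 .$$
The vectors $v_1,w_1,v_2,w_2$ form a basis of $\La$, and
\begin{equation}\label{gram}
\begin{gathered}
\pr{v_1}{w_1}=\pr{v_2}{w_2}=\pr{w_1}{w_2}=1,\qquad \pr{v_1}{v_2}=2,\\
\pr{v_1}{w_2}=\pr{v_2}{w_1}=0 .
\end{gathered}
\end{equation}

\begin{prop}\label{mon0}
The group $\G_0$ is generated by $T_{v_1},T_{v_2},T_{w_1}^2,T_{w_2}^2$. It contains $\G(4)$ and has index $1440$ in $\Sp(\La)$.
\end{prop}

\begin{proof}
The function $k$ fibres $U_0$ over $\CC\setminus\{0,1\}$. Loops in the fibre move $-H$ around the four vertices, and give the group $N$ generated by the four $T_{w_j}^2$. The loops around $k=0$ and $k=1$, with $H$ fixed, give the half twists along the diagonals. So $\G_0$ is generated by $N$, $T_{v_1}$ and $T_{v_2}$, and $N$ is normal in it. The relations
$$w_3=-T_{w_2}^2T_{v_1}^{-1}w_1,\qquad w_4=-T_{w_3}^2T_{v_2}^{-1}w_2$$
show that $T_{w_3}^2$ and $T_{w_4}^2$ can be omitted.

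The group $N$ was determined by Yu and by Brendle and Margalit; see \cite{BM}. We include a short proof that $N\supset\G(4)$. Being the image of the kernel of the map which forgets one strand of a pure braid, $N$ is normal in $\G(2)$. It is infinite, so it has finite index by Margulis' normal subgroup theorem \cite{Marg}. By the congruence subgroup property \cite{BMS}, it contains some $\G(2^eq)$, with $q$ odd and $e\geq2$.

The $T_{w_j}$ generate the image of the whole braid group, and hence generate $\Sp_4(\ZZ/q)$. Choose $n\equiv0\pmod{2^e}$ with $n\equiv1\pmod q$. Then the elements $T_{w_j}^n\in N$ generate $\G(2^e)/\G(2^eq)$. So $N\supset\G(2^e)$.

Put $t_j=t_{w_j}$ and $t_{ij}(x)=\pr{w_i}xw_j+\pr{w_j}xw_i$ for $i<j$. These ten maps form a basis of $\mathfrak{sp}(\La)$, and $[t_i,t_j]=t_{ij}$. For $h\geq1$, the map $1+2^hM\mapsto M$ identifies $\G(2^h)/\G(2^{h+1})$ with $\mathfrak{sp}(\La)/2$. Now $T_{w_j}^4=1+4t_j$, and the commutator of $T_{w_i}^2$ and $T_{w_j}^2$ is $1+4t_{ij}$ modulo 8. So these elements generate $\G(4)/\G(8)$. Their repeated squares generate $\G(2^h)/\G(2^{h+1})$ for all $h\ge2$. Hence $N\supset\G(4)$.

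Modulo 4, the squares of $T_{v_1}$, $T_{v_2}$ and their commutator have the form $1+2M$, with $M$ congruent modulo 2 to
$$t_1+t_3+t_{13},\qquad t_2+t_4+t_{24},\qquad t_{12}+t_{14}+t_{23}+t_{34}.$$
They commute with $T_{v_1},T_{v_2}$ modulo 4, because these transvections fix $v_1,v_2$ modulo 2. Together with $N$, they generate a normal subgroup of order $2^7$ in $\G_0/\G(4)$. The quotient is generated by two commuting involutions which are independent modulo 2, so it has order 4. As $|\Sp_4(\ZZ/4)|=720\cdot2^{10}$, the index is $720\cdot 2^{10}/2^9=1440$.
\end{proof}

\section{The isogeny class}

Fix $\ka\in\CC$, and regard $J_1$ as an abelian surface over $K=\CC(H,I_2)$. The Galois group of $\overline K/K$ acts on its torsion through the closure of $\G_\ka$. An endomorphism of $J_1$ over $\overline K$ is defined over a finite extension of $K$. By Propositions \ref{mon1} and \ref{mon0}, it therefore commutes with a power of every $T_v$, and so it is a scalar. Thus
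$$\mathrm{End}_{\overline K}(J_1)=\ZZ .$$
In particular, $J_1$ is simple and all its polarizations are multiples of the principal one.

It follows that the homomorphism of Proposition \ref{sign} is an isogeny, and that $\mathrm{Hom}_{\overline K}(J_2,J_1)$ has rank one. For $\ka=0$, the isogeny $\psi$ is a generator, because its degree 4 is not divisible by a fourth power greater than 1. So there is no isomorphism. For $\ka\ne0$ there is none either, since $J_2$ has a polarization of type $(1,2)$. Finally, if $i\notin F$, Proposition \ref{sign} shows that conjugation changes the sign of every isogeny between the two surfaces. We have proved the following extension of \cite[Theorem 1]{LM}.

\begin{theo}\label{hom}
Let $\ka$ be any complex number, and let $H,I_2$ be independent variables. The group $\mathrm{Hom}_{\overline K}(J_2,J_1)$ is infinite cyclic, and is generated by $\psi$ when $\ka=0$. The surfaces $J_1,J_2$ are not isomorphic over $\overline K$, even without their polarizations. They are isogenous over a field $F\supset\QQ(\ka,H,I_2)$ if and only if $i\in F$.
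\end{theo}

Since $\mathrm{End}_{\overline K}(J_1)=\ZZ$, the surfaces over $\overline K$ isogenous to $J_1$ correspond to the lattices $L\subset\La\otimes\QQ$, taken up to homothety. The Galois conjugates of the surface attached to $L$ are attached to the lattices $gL$, for $g\in\G_\ka$. As $\det g=1$, the lattice $gL$ is homothetic to $L$ only if it equals $L$. So the surface is isomorphic to all its conjugates if and only if $L$ is $\G_\ka$-invariant, and in that case it is defined over $K$.

Each of these surfaces has a unique primitive polarization. Its type is $(1,d)$, with $d=\mathrm{vol}(L)/e^2$. Here $\mathrm{vol}(L)$ is the covolume relative to $\La$, and $e>0$ generates the group of values of $\pr{\,}{\,}$ on $L$. We now list the invariant lattices.

\smallskip
\emph{The case $\ka\ne0$.} Scale an invariant lattice $L$ so that it lies in $\La$ and contains a primitive vector $x$. If $v\in\La$ and $\pr vx=1$, then $2v=T_v^2x-x\in L$. Such vectors $v$ generate $\La$, so $L\supset2\La$. Thus the invariant lattices correspond to the non-zero $(S_2\times S_3)$-invariant subspaces of $\La/2\La$.

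Under a 3-cycle, this space splits as $V_3\oplus V_2$. Here $V_3$ is the irreducible plane of even sets of roots of $P$, and $V_2$ is the fixed plane. Both planes are non-degenerate. The transposition in $S_2$ preserves exactly one line $V_1\subset V_2$. The non-zero invariant subspaces are therefore
$$\La/2\La,\qquad V_1,\qquad V_1\oplus V_3,\qquad V_2,\qquad V_3,$$
with $d=1,2,2,4,4$ respectively.

\smallskip
\emph{The case $\ka=0$.} For a lattice $L$, define positive rational numbers $a_j,b_j$ by
$$L\cap\QQ v_j=a_j\ZZ v_j,\qquad L\cap\QQ w_j=b_j\ZZ w_j\qquad(j=1,2).$$
Let $L^-\subset L$ be the lattice with basis $a_1v_1,b_1w_1,a_2v_2,b_2w_2$. By Proposition \ref{mon0}, $L$ is invariant if and only if it is contained in
$$L^+=\{x:\ \pr{v_j}x\in a_j\ZZ,\ \ 2\pr{w_j}x\in b_j\ZZ\ \ (j=1,2)\}.$$
By (\ref{gram}), the inclusion $L^-\subset L^+$ holds exactly when
$$b_1/a_1,\ b_2/a_2\in\{1,2\},\qquad a_2/a_1,\ b_2/b_1\in\{\tfrac12,1,2\}.$$
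There are ten solutions up to scaling. The symplectic map
$$(v_1,w_1,v_2,w_2)\mapsto(v_2,w_2,-v_1,-w_1)$$
normalizes $\G_0$ and exchanges the indices 1 and 2. It reduces the ten solutions to the six in the table below, of which the last four occur twice.

The lattice $L^+$ is dual to the one spanned by the $v_j/a_j$ and $2w_j/b_j$, so $[L^+:L^-]=4$. The table gives two independent elements of order 2 of $L^+/L^-$. A lattice between $L^-$ and $L^+$ has the prescribed $a_j,b_j$ if and only if it contains no half of a basis vector of $L^-$. So $L$ is either $L^-$ or $L^-+\ZZ z$, with $z$ in the third column. The last column gives $d$, first for $L^-$ and then for the other lattices.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(a_1,b_1,a_2,b_2)&L^+/L^-&z&d\\ \hline
(1,1,1,1)&\frac12v_1,\ \frac12v_2&\frac12(v_1+v_2)&1;\ 2\\
(1,2,1,2)&w_1,\ w_2&w_1+w_2&1;\ 2\\
(1,2,1,1)&w_1,\ \frac12v_2&w_1+\frac12v_2&2;\ 4\\
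(1,2,2,2)&w_1,\ v_2&w_1+v_2&2;\ 4\\
(1,1,2,2)&v_2,\ \frac12v_1+w_2&\frac12v_1+w_2,\ \ \frac12v_1+w_2+v_2&4;\ 8,8\\
(1,2,2,4)&2w_2,\ w_1+v_2&w_1+v_2,\ \ w_1+v_2+2w_2&4;\ 8,8
\end{array}$$
The total is $2+2+2(2+2+3+3)=24$. Only two lattices have $d=1$, namely $\La$ and
$$L_2=\ZZ v_1+\ZZ v_2+2\La .$$
The lattice $\psi_*H_1(J_2,\ZZ)$ is invariant, has index 4 in $\La$, and has $d=1$. So it equals $L_2$. We summarize the two cases.

\begin{theo}\label{class}
Consider the abelian surfaces over $K=\CC(H,I_2)$ which are isogenous to $J_1$ over $\overline K$, up to isomorphism over $\overline K$. The number of those whose primitive polarization has a given type is as follows.
$$\begin{array}{c|cccc|c}
&(1,1)&(1,2)&(1,4)&(1,8)&\text{total}\\ \hline
\ka=0&2&6&8&8&24\\
\ka\ne0&1&2&2&0&5
\end{array}$$
The principally polarized ones are $J_1$ and $J_2$ if $\ka=0$, and $J_1$ alone if $\ka\ne0$.
\end{theo}

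\begin{cor}
Let $C$ be a genus 2 curve over $\overline K$ whose absolute Igusa invariants are rational functions of $H$ and $I_2$, and whose Jacobian is isogenous to $J_1$. If $\ka=0$, then $C$ is isomorphic to $C_1$ or $C_2$. If $\ka\ne0$, then $C$ is isomorphic to $C_1$.
\end{cor}

\begin{proof}
The Jacobian of $C$ is isomorphic to its conjugates, so its lattice is invariant. The principal polarization is unique, and Torelli's theorem applies.
\end{proof}

Thus only two curves of the tower in \cite{LM} are rational over the constants of motion. The degrees of the others can be computed exactly.

\begin{cor}
Let $\ka=0$, and let $\dots\to J_3\to J_2\stackrel{\psi}{\to}J_1$ be a tower of Richelot isogenies over $\overline K$ in which $J_n\to J_1$ has kernel $(\ZZ/2^{n-1})^2$ for all $n$. Then the $J_n$ are pairwise non-isomorphic. For $n\ge3$, the field of moduli of the curve with Jacobian $J_n$ has degree $2^{3n-7}$ over $K$.
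\end{cor}

\begin{proof}
The lattice $L_n\subset\La$ of $J_n$ is the preimage of a free Lagrangian submodule of $\La/2^{n-1}\La$. These lattices are pairwise non-homothetic. The degree in question is the size of the $\G_0$-orbit of $L_n$.

We have $L_3=\ZZ(v_1+2y_1)+\ZZ(v_2+2y_2)+4\La$, where $y_1,y_2\in\ZZ w_1+\ZZ w_2$ are uniquely determined modulo 2. Each $T_{v_j}$ preserves every such lattice, since $\pr{v_j}{L_2}\subset2\ZZ$ and $2v_j\in L_3$. The map $T_{w_j}^2$ adds $w_j$ to $y_j$ and leaves the other $y$ unchanged. So the orbit of $L_3$ has 4 elements.

A free Lagrangian submodule modulo 4 has $8^{n-3}$ such lifts modulo $2^{n-1}$, and $\G(4)\subset\G_0$ permutes them transitively. Hence the orbit of $L_n$ has $4\cdot8^{n-3}$ elements.
\end{proof}

\section{Unpolarized Jacobians}

Let $\ka=0$, and let $\Sigma\subset U_0$ be the set of points at which $J_1$ and $J_2$ are isomorphic as complex tori. One might expect $\Sigma$ to be algebraic, like the set in Theorem \ref{iso}. This is false.

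\begin{theo}\label{dense}
The set $\Sigma$ is contained in a countable union of algebraic curves. It is dense in $\CC^2$, and $\Sigma\cap\RR^2$ is dense in $\RR^2$, for the Euclidean topology.
\end{theo}

\begin{proof}
By Theorem \ref{hom}, no point of $\Sigma$ has algebraically independent coordinates. This gives the first assertion.

For the others, work in a small ball of $U_0$, on which $\La$ and $L_2$ are constant. Let $V$ be the space of real alternating forms on $\La$. Let $\Omega_b\in V\otimes\CC$ be the wedge product of the classes of $dX/\eta$ and $X\,dX/\eta$ at the point $b$. For $E\in V$, the function $\ell_E(b)=E\wedge\Omega_b$ is holomorphic. It vanishes at $b$ exactly when $E$ has type $(1,1)$ there.

The forms $E$ with $\ell_E\equiv0$ make up a proper $\G_0$-invariant subspace of $V$ containing the polarization. The group $\G_0$ is Zariski dense in $\Sp_4$, for which $V$ is the sum of the line of the polarization and an irreducible space. Therefore
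\begin{equation}\label{nonzero}
\ell_E\equiv0\quad\text{only if $E$ is a multiple of the polarization.}
\end{equation}

\emph{A sufficient condition.} Let $\mathcal E$ be the set of integral forms $E$ such that
$$\{x:E(x,\La)\subset\ZZ\}=\tfrac12L_2 .$$
It contains the form $E_0=2v_1^*\wedge v_2^*+w_1^*\wedge w_2^*$, written in the basis dual to $v_1,w_1,v_2,w_2$. Suppose that $E\in\mathcal E$ and $\ell_E(b)=0$. The map $\alpha$ defined by $E(x,y)=\pr{\alpha x}y$ is then complex linear at $b$, and it carries $\frac12L_2$ onto $\La$. So $b\in\Sigma$.

\emph{Approximation.} Every real decomposable form is a limit of real multiples of elements of $\mathcal E$. To see this, take independent $\lambda,\lambda'\in\La^*$, and vectors $x,y\in\La$ spanning their common kernel. The unipotent map
$$g_n(z)=z+2n\big(\lambda(z)x+\lambda'(z)y\big)$$
preserves $\La$ and $L_2$. So $g_n^*E_0\in\mathcal E$, and
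$$g_n^*E_0=4n^2E_0(x,y)\,\lambda\wedge\lambda'+O(n).$$
The rational planes on which $E_0\neq0$ are dense in the real Grassmannian, and the assertion follows.

\emph{Complex density.} Given $b$, take a non-zero class $\omega$ of type $(1,0)$ at $b$, and put $E=i\omega\wedge\overline\omega$. This form is real and decomposable, and $\ell_E(b)=0$. By (\ref{nonzero}), $\ell_E$ is non-constant on some complex line through $b$. By Hurwitz's theorem, $\ell_{E'}$ has a zero near $b$ for every $E'$ near $E$. Taking $E'\in\RR\mathcal E$, we find points of $\Sigma$ arbitrarily close to $b$.

\emph{Real density.} It suffices to find, at a dense set of real points $b$, a decomposable $E$ with $\ell_E(b)=0$ such that $\ell_E:\RR^2\to\CC$ is a submersion at $b$. The implicit function theorem then replaces Hurwitz's theorem.

For real $b$, complex conjugation on $C_1$ induces an involution $\tau$ of $\La$ which is locally independent of $b$. It reverses the intersection form, so its eigenvalues are $1,1,-1,-1$. It splits $V$ into eigenspaces $V^+$ and $V^-$, of dimensions 2 and 4, with the polarization in $V^-$. Since $\tau^*\Omega_b=\overline\Omega_b$, the function $\ell_E$ is real on $\RR^2$ for $E\in V^+$, and purely imaginary for $E\in V^-$. So the four-dimensional space $W$ of real $(1,1)$-forms at $b$ splits as $W^+\oplus W^-$, with $\dim W^+=1$ and $\dim W^-=3$.

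The following two conditions hold on a dense open set of real points.
\begin{enumerate}
\item $d\ell_E(b)\neq0$ for $0\ne E\in W^+$. Indeed, if $E_1,E_2$ is a basis of $V^+$, the ratio $\ell_{E_1}:\ell_{E_2}$ is not constant on any real open set, by (\ref{nonzero}). Any point which is not critical for this ratio will do.
\item The period map $b\mapsto[\Omega_b]$ is an immersion at $b$. Indeed, a branch set has finitely many markings, and the invariants (\ref{inv}) determine $k$ and $H^2$. So the period map has finite fibres, and is an immersion outside a proper analytic subset.
\end{enumerate}
Take such a point $b$. A derivative of $\Omega_b$ has no $(0,2)$-component, so if it is orthogonal to $W$ it is a multiple of $\Omega_b$. By the second condition, the differentials $d\ell_E$, for $E\in W$, thus have no common non-zero null vector in $\RR^2$.

For $E=E^++E^-\in W$, the real and imaginary parts of $d\ell_E$ come from $E^+$ and $E^-$ respectively. By the above, they are independent unless $E^+=0$ or $E^-$ lies in a certain proper subspace of $W^-$. This excludes two proper subspaces of $W$. The decomposable forms $i\omega\wedge\overline\omega$ span $W$ and depend polynomially on the real coordinates of $\omega$. So one of them lies outside both subspaces, as required.
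\end{proof}

Combining this with Theorem \ref{iso}, we obtain a last consequence.

\begin{cor}
For $\ka=0$, every non-empty open set of real values $(H,I_2)$ contains values at which $C_1$ and $C_2$ are not isomorphic, although their Jacobians are isomorphic as complex abelian surfaces.
\end{cor}

\end{document}
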